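# Second order Melnikov conditions for the completely resonant nonlinear Schrödinger equation of any degree on $\mathbb T^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\mathrm i u_t=-\Delta u+|u|^{2q}u$ on $\mathbb T^d$, without external parameters, near small tori supported on $m$ generic Fourier modes. For all $q$, $d$ and $m$ we prove that the normal frequencies are simple and satisfy the second order Melnikov conditions, and that they are all real on an open cone of actions. The Melnikov conditions were known for the cubic equation and in dimension $d\le2$. As a consequence, the tori in this cone are orbitally stable beyond the nonlinear time scale. The proof switches off one action at a time and attaches a set of lattice points to every factor of the characteristic polynomials of the normal form.

## 1 Introduction and main result

### 1.1 The non-resonance problem

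This paper is about small tori of the completely resonant nonlinear Schrödinger equation (NLS)
$$\mathrm i\partial_tu=-\Delta u+|u|^{2q}u,\qquad x\in\mathbb T^d, \tag{1.1}$$
where $q,d\ge1$ are arbitrary integers. Fix *tangential sites* $S=\{v_1,\dots,v_m\}\subset\mathbb Z^d$ and *actions* $\xi\in(0,\infty)^m$, and put
$$\mathcal T_\xi:=\Big\{\sum_{j=1}^m\sqrt{\xi_j}\,e^{\mathrm i\theta_j+\mathrm iv_j\cdot x}:\ \theta\in\mathbb T^m\Big\}.$$
For generic $S$ this torus is invariant for the resonant part of (1.1), and the motion on it is a rotation with frequency vector $\omega(\xi)$.

M. Procesi and C. Procesi [PP12] showed that the linearized flow in the normal directions reduces to constant coefficients and splits into finite blocks. The eigenvalues of the blocks are the *normal frequencies*. Each of them is an integer plus an algebraic function of $\xi$. The *second order Melnikov conditions* require that
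$$\omega\cdot\ell+\Omega\pm\Omega'\not\equiv0 \tag{1.2}$$
for all normal frequencies $\Omega,\Omega'$ and all nontrivial combinations that conserve mass and momentum. The integer parts can cancel, so (1.2) is a question about the eigenvalues of a family of matrices whose complexity grows with $q$ and $d$.

Procesi, Procesi and Nguyen [PPN] proved (1.2) for $q=1$ in every dimension, by a long combinatorial analysis. For $q\ge2$ it was obtained only for $d\le2$, see [Ng]. The remaining case $q\ge2$, $d\ge3$ is recorded as unavailable in the introduction of [PP16], which works with a weaker, blockwise condition. Our main theorem settles it.

**Theorem 1.1.** *Let $q,d,m\ge1$ and let $S$ be generic. Then:*

1. *the eigenvalues of every block are simple for $\xi$ outside an algebraic hypersurface;*
2. *the first and second order Melnikov conditions hold;*
3. *there is a nonempty open cone $\mathcal O\subset(0,\infty)^m$ on which the eigenvalues of every block are real and simple.*

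Genericity is a single explicit condition on the distances $|v_i-v_j|$, satisfied by most sets $S$ (Definition 2.2 and Lemma 2.3). The precise form of the theorem is Theorem 2.5. Item 3 excludes both hyperbolic directions and Jordan blocks, and it has the following consequence for (1.1).

**Theorem 1.2.** *Let $S$ be generic, $\xi\in\mathcal O$ and $s>d/2$. There are $K,c_*,\delta_0>0$ with the following property. If $0<\varepsilon^q\le\delta\le\delta_0$ and $\operatorname{dist}_{H^s}(u(0),\varepsilon\mathcal T_\xi)\le\varepsilon\delta$, then the solution of (1.1) exists and satisfies*
$$\operatorname{dist}_{H^s}(u(t),\varepsilon\mathcal T_\xi)\le K\varepsilon\delta\qquad\text{for }|t|\le c_*\,\varepsilon^{-2q}\delta^{-1}.$$

The nonlinear time scale is $\varepsilon^{-2q}$, and the choice $\delta=\varepsilon^q$ gives stability up to times of order $\varepsilon^{-3q}$.

Earlier results on tori of NLS fall into three groups.

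The first concerns the circle. Kuksin and Pöschel [KP] constructed KAM tori using the actions as parameters. Haus and Procesi [HP] treated beating solutions of the quintic equation. Infinite dimensional tori were obtained in [BGR, BP].

The second concerns existence in higher dimension. Bourgain [Bo] and Eliasson and Kuksin [EK] use external parameters. Without them, Geng, Xu and You [GXY] treated the cubic equation on $\mathbb T^2$. Wang [Wa] treated general $q$ and $d$ by a method that does not need (1.2) and does not give linear stability. Reducible tori were constructed in [PP15] for $q=1$, using [PPN], and in [PP16] for general $q$.

The third concerns nonlinear stability in higher dimension. Faou, Gauckler and Lubich [FGL] studied plane waves. Maspero and Procesi [MP] studied finite gap solutions of the cubic equation on $\mathbb T^2$.

### 1.2 Scheme of the proof

We start from the treatment of the Melnikov conditions in [MP]. There the conservation laws are combined with an algebraic argument: a resonance gives a common factor of two characteristic polynomials, and factors are studied by setting one action equal to zero and using unique factorization. This specialization goes back to [PPN]. In both papers its purpose is to prove that the polynomials are irreducible. We use it differently, and this is what allows arbitrary $q$ and $d$.

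*Step one: admissible sets.* Each block is described by a finite set $\Gamma\subset\mathbb Z^m$, as in [PP12]. We express genericity by one property: every product $a_ia_j$ of two different coordinates is an affine function on $\Gamma$. This property passes to the slices of $\Gamma$, so it suits an induction on $m$.

*Step two: labelling the factors.* We attach a subset of $\Gamma$ to every factor $P$ of the characteristic polynomial. By induction, each specialization $\xi_i=0$ proposes a subset $W_i$, and we must show that these agree. If they do not, then $\Gamma$ contains a simplex $\{s_1e_1,\dots,s_me_m\}$ and at most two other points. For $q=1$ and $s_j=1$, the matrix of this simplex is the one that appears in [MP]. We exclude this case by an expansion near a coordinate axis, or by reduction modulo a prime dividing $q+1$.

*Step three: non-resonance.* The label of a factor depends only on the factor. So disjoint sets have coprime polynomials, and the conservation laws turn this into (1.2).

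*A final comment.* For $q\ge2$ the characteristic polynomials of connected blocks are expected to be irreducible [Ng]. We do not prove this. We prove that they are squarefree and separated, which is what the Melnikov conditions require. We also do not run a KAM iteration: Theorem 1.1 is a statement on the normal form.

*Structure of the paper.* Section 2 contains the definitions and precise statements. Section 3 collects properties of admissible sets, and Section 4 derives the blocks. The labelling is constructed in Section 5. Theorems 1.1 and 1.2 are proved in Sections 6 and 7.

## 2 A normal form result

**The resonant system.** With $u=\varepsilon e^{\mathrm it\Delta}U$, equation (1.1) becomes
$$\mathrm i\dot U=\varepsilon^{2q}F(t,U),\qquad F(t,U):=e^{-\mathrm it\Delta}\big(|e^{\mathrm it\Delta}U|^{2q}e^{\mathrm it\Delta}U\big). \tag{2.1}$$
The field $F$ is $2\pi$-periodic in $t$. Its average has Fourier coefficients
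$$\bar F(Y)_k=\sum Y_{k_1}\cdots Y_{k_{q+1}}\bar Y_{h_1}\cdots\bar Y_{h_q},$$
where the sum is over $\sum k_i-\sum h_i=k$ and $\sum|k_i|^2-\sum|h_i|^2=|k|^2$. The *resonant system* is $\mathrm iY'=\bar F(Y)$.

**Mass, momentum and coefficients.** For $a\in\mathbb Z^m$ set
$$\eta(a):=\sum a_j,\qquad \pi(a):=\sum a_jv_j,\qquad E(a):=\sum a_j|v_j|^2 .$$
Let $z_j=\sqrt{\xi_j}$ and $f=\sum z_je^{\mathrm i\theta_j}$, and let $[\,\cdot\,]_\ell$ denote Fourier coefficients on $\mathbb T^m$. Define
$$\mu:=(q+1)[\,|f|^{2q}]_0,\qquad \omega^{(1)}_j:=z_j^{-1}[\,|f|^{2q}f]_{e_j},\qquad \nu_j:=\mu-\omega_j^{(1)},\qquad\omega_j:=|v_j|^2+\omega^{(1)}_j,$$
$$c(\ell):=(q+1)[f^q\bar f^q]_\ell\ \ \text{ if }\eta(\ell)=0,\qquad c(\pm\ell):=q\,[f^{q+1}\bar f^{q-1}]_\ell\ \ \text{ if }\eta(\ell)=2 .$$

**Admissible sets.** A *coloured set* is a finite $\Gamma\subset\mathbb Z^m$ with a map $\sigma:\Gamma\to\{\pm1\}$ such that $\eta-\sigma$ is constant on $\Gamma$. Its points are called vertices. A vertex is *black* if $\sigma=1$ and *red* if $\sigma=-1$. Two distinct vertices form an *edge* if $|a-b|_1\le2q$. We define
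$$(M_\Gamma)_{aa}:=\nu\cdot a,\qquad (M_\Gamma)_{ab}:=\sigma(a)\,c(a-b)\quad(a\ne b),\qquad \chi_\Gamma:=\det(t-M_\Gamma).$$

**Definition 2.1.** A coloured set $\Gamma$ is *admissible* if:

- (A1) for all $i\ne j$, the function $a\mapsto a_ia_j$ agrees on $\Gamma$ with an affine function;
- (A2) if $a$ is black, $b$ is red and $a-b$ has at most two nonzero coordinates, then $a-b=e_i+e_j$ with $i\neq j$.

Admissible sets need not be connected. Subsets and translates of admissible sets are admissible. So is $-\Gamma$ with the colours exchanged.

**Genericity condition.**

**Definition 2.2.** The set $S$ is *$\mathtt L$-generic* if $\sum_{i<j}n_{ij}|v_i-v_j|^2\ne0$ for all integers $n_{ij}$, not all zero, with $|n_{ij}|\le\mathtt L$. It is *generic* if this holds with the constant $\mathtt L(q,m)$ fixed in Section 4.

**Lemma 2.3.** *For every $\mathtt L$, the proportion of $\mathtt L$-generic $m$-tuples in $([-R,R]\cap\mathbb Z)^{dm}$ tends to $1$ as $R\to\infty$.*

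The proof is in Appendix A.

**The blocks.** For $k\in\mathbb Z^d\setminus S$ and $\eta(a)\in\{0,-2\}$, put $\sigma(a):=1+\eta(a)$ and $k_a:=\sigma(a)(k+\pi(a))$. Define
$$R_k:=\{a\in\mathbb Z^m:\ \eta(a)\in\{0,-2\},\ \ \sigma(a)|k_a|^2=|k|^2+E(a)\}.$$
Let $\Gamma_k$ be the connected component of $0$ in $R_k$, with edges as above.

**Proposition 2.4.** *Let $S$ be generic.*

1. *Each $\Gamma_k$ is admissible, and only finitely many different sets $\Gamma_k$ occur.*
2. *The map $a\mapsto k_a$ is injective on $\Gamma_k$. The images, called blocks, form a partition of $\mathbb Z^d\setminus S$.*
3. *The resonant system has the solutions $Y_{v_j}=z_je^{\mathrm i\theta_j}$, $\theta'=-\omega^{(1)}$, with $Y_k=0$ for $k\notin S$. Write $w_k=Y_k$ for $k\notin S$, and $w^+=w$, $w^-=\bar w$. In the variables $X_a=e^{-\mathrm ia\cdot\theta}w_{k_a}^{\sigma(a)}$, $a\in\Gamma_k$, the linearized normal equation is*
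$$\mathrm iX'=(\mu+M_{\Gamma_k})X .$$

Choose one site $k$, the *base point*, in each block. The *normal frequencies* of that block are
$$\Omega=|k|^2+\mu+\lambda,\qquad \lambda\text{ a root of }\chi_{\Gamma_k}.$$
The corresponding normal coordinate has mass $1$ and momentum $k$.

**The Melnikov conditions.** The precise form of Theorem 1.1 is the following.

**Theorem 2.5.** *Let $S$ be generic. The discriminant of each $\chi_{\Gamma_k}$ is a nonzero polynomial in $\xi$. Let $\Omega,\Omega'$ be normal frequencies with base points $k,k'$, analytic on a connected open set. Then:*

1. *$\omega\cdot\ell+\Omega\not\equiv0$ whenever $\eta(\ell)=-1$.*
2. *Let $\varsigma=\pm1$, $\eta(\ell)+1=\varsigma$ and $\pi(\ell)+k=\varsigma k'$. Then $\omega\cdot\ell+\Omega-\varsigma\Omega'\not\equiv0$, unless $\ell=0$ and $\Omega=\Omega'$.*

*Moreover, there is a nonempty open cone $\mathcal O\subset(0,\infty)^m$ on which every $\chi_{\Gamma_k}$ has real and simple roots.*

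It rests on a purely algebraic statement. Let $\mathcal F_m$ be the set of finite products of monic divisors, in $\mathbb Q[\xi][t]$, of the polynomials $\chi_\Gamma$ with $\Gamma\subset\mathbb Z^m$ admissible. Let $\mathrm{pr}_i:\mathbb Z^m\to\mathbb Z^{m-1}$ delete the $i$-th coordinate.

**Theorem 2.6.** *For every $m\ge1$ there is a map $V$ from $\mathcal F_m$ to the finite multisets of $\mathbb Z^m$, with $V(PP')=V(P)+V(P')$ and $|V(P)|=\deg_tP$, such that:*

- (a) *$V(\chi_\Gamma)=\Gamma$ for every admissible $\Gamma$;*
- (b) *$V(P|_{\xi_i=0})=\mathrm{pr}_iV(P)$ if $m\ge2$;*
- (c) *if $P$ divides $\chi_\Gamma$ and $W=V(P)\subset\Gamma$, then $P=\chi_W$ at every $\xi$ with at most two nonzero components. Moreover, an edge of $\Gamma$ whose ends differ in only two coordinates has both ends in $W$ or neither.*

*In particular each $\chi_\Gamma$ is squarefree and determines the vertices of $\Gamma$, and disjoint admissible sets have coprime polynomials.*

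**Remark 2.7.** For $q=1$ the ends of every edge differ in only two coordinates. So (c) shows that $\chi_\Gamma$ is irreducible when $\Gamma$ is connected. This gives a short proof of irreducibility and separation for the cubic blocks, first proved in [PPN].

**Remark 2.8.** Changing the sign of the nonlinearity changes the signs of $\omega^{(1)}$, $\mu$ and $M_\Gamma$. All the results therefore hold in the focusing case too.

## 3 Algebraic setting

### 3.1 The coefficients

We call *short* the vectors $\pm e_i\pm e_j$ with $i\ne j$. Below, $\binom q\beta$ is a multinomial coefficient.

**Lemma 3.1.** *The functions $\nu_j$ belong to $\mathbb Z[\xi]$, and*
$$\nu_j=(q+1)\sum_{|\beta|=q}\frac{\beta_j}{\beta_j+1}\binom q\beta^2\xi^\beta,\qquad\text{so that}\quad\nu_j(e_i)=q\,\delta_{ij}. \tag{3.1}$$
*The function $c(\ell)$ is $\prod z_j^{|\ell_j|}$ times a polynomial in $\xi$ with nonnegative integer coefficients, which is nonzero exactly when $|\ell|_1\le2q$. These coefficients are divisible by $q+1$ if $\eta(\ell)=0$ or if $\ell$ is short. In the latter case*
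$$c(\pm e_i\pm e_j)=(q+1)z_iz_j\sum_{|\beta|=q-1}\binom q{\beta+e_i}\binom q{\beta+e_j}\xi^\beta . \tag{3.2}$$

*Proof.* The multinomial theorem gives
$$[f^r\bar f^{r'}]_\ell=\sum\binom r\alpha\binom{r'}\beta z^{\alpha+\beta},$$
summed over $\alpha-\beta=\ell$, $|\alpha|=r$, $|\beta|=r'$. Formula (3.1) follows from $\binom{q+1}{\beta+e_j}=\frac{q+1}{\beta_j+1}\binom q\beta$. Formula (3.2) is immediate for $e_i-e_j$. For $e_i+e_j$ it follows from
$$q\binom{q+1}{\beta+e_i+e_j}\binom{q-1}\beta=(q+1)\binom q{\beta+e_i}\binom q{\beta+e_j}.$$
The other claims are read off from the first formula. ∎

Along a closed path the sum of the $|\ell_j|$ is even for each $j$. Hence $\chi_\Gamma\in\mathbb Z[\xi][t]$, and its roots are homogeneous of degree $q$. By Gauss' lemma its monic divisors also lie in $\mathbb Z[\xi][t]$. Translating $\Gamma$ by $b$ replaces $t$ by $t-\nu\cdot b$.

When $\xi_i=0$, we have $\nu_i=0$, and $c(\ell)=0$ whenever $\ell_i\neq0$. The other coefficients reduce to those in $m-1$ variables. Therefore
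$$\chi_\Gamma|_{\xi_i=0}=\prod_{n\in\mathbb Z}\chi_{\Gamma_{i,n}},\qquad\Gamma_{i,n}:=\mathrm{pr}_i\{a\in\Gamma:a_i=n\}. \tag{3.3}$$
If $\Gamma$ is admissible, so are the slices $\Gamma_{i,n}$.

Suppose that all differences of vertices of $\Gamma$ are short, and let $p$ be a prime dividing $q+1$. Then Lemma 3.1 gives
$$\chi_\Gamma\equiv\prod_{a\in\Gamma}(t-\nu\cdot a)\pmod p. \tag{3.4}$$
By (3.1), $\nu\cdot a\equiv\nu\cdot b$ modulo $p$ only if $a\equiv b$ modulo $p$. In particular, distinct vertices of a unit cube give distinct factors in (3.4).

### 3.2 Geometry of admissible sets

An *$ij$-plane* is a translate of $\mathbb Ze_i+\mathbb Ze_j$. An *$ij$-pair* is a pair of vertices in the same $ij$-plane.

**Lemma 3.2.** *Let $\Gamma$ be admissible.*

1. *The vertices of each colour are affinely independent, so $|\Gamma|\le2m$. This uses only (A1).*
2. *Two vertices never differ in just one coordinate. An $ij$-plane contains at most two vertices. Their difference is a multiple of $e_i-e_j$ if they have the same colour, and is $\pm(e_i+e_j)$ otherwise.*
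3. *For given $i\neq j$, there is at most one $ij$-pair of each of these two types.*

*Proof.* (1) On one colour class $\eta$ is constant, so $a_i^2=a_i\eta-\sum_{j\ne i}a_ia_j$ is affine as well. The affine functions on the class thus form an algebra that separates points. Hence they are all the functions on the class, which is affine independence. The class lies in a hyperplane, so it has at most $m$ points.

(2) The first claim follows from (A2) and the fact that $\eta$ is constant on each colour. Vertices of one colour in an $ij$-plane are collinear, so there are at most two of them by (1). If both colours occur in the plane, (A2) allows only one vertex of each.

(3) Let $\{a,a+\alpha w\}$ and $\{b,b+\beta w\}$ be two pairs with $w=e_i\pm e_j$. An affine function has the same difference quotient on both. Applying this to the product of the coordinates $i$ and $l$, with $l\ne i,j$, gives $a_l=b_l$. So the pairs lie in one plane and coincide by (2). ∎

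A *demicube* is a set of four vertices of a unit cube in $\mathbb Z^3$ whose differences are all short. Up to translation it is
$$\{s_1e_1,\ s_2e_2,\ s_3e_3,\ s_1e_1+s_2e_2+s_3e_3\},\qquad s_j=\pm1 .$$

**Lemma 3.3.** *Let $m\ge3$ and let the admissible set $\Gamma$ contain $\Delta=\{s_1e_1,\dots,s_me_m\}$, where $s_j\ne0$. Put $h(a)=\sum a_j/s_j-1$.*

1. *The integer $\vartheta=s_j\,\sigma(s_je_j)$ does not depend on $j$.*
2. *Every $b\in\Gamma\setminus\Delta$ has at least three nonzero coordinates and satisfies $h(b)\ne0$. Moreover $\Gamma\setminus\Delta\subset\{b,\ b/h(b)\}$.*
3. *An admissible subset of $\mathbb Z^3$ that contains a demicube is equal to it.*

*Proof.* (1) If all $s_j$ are equal, $\Delta$ has one colour. If $s_i\ne s_j$, Lemma 3.2(2) gives $s_i=-s_j=\pm1$, and the vertex with the positive sign is black. In that case every $s_l$ differs from $s_i$ or from $s_j$, so $\vartheta=1$.

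(2) Each $ij$-plane through the origin already contains two points of $\Delta$. So $b$ has at least three nonzero coordinates. The affine function that agrees with $a_ia_j$ vanishes on $\Delta$, hence it is a multiple of $h$. It follows that $h(b)\ne0$, and that every $b'\in\Gamma\setminus\Delta$ satisfies
$$b_i'b_j'=\frac{h(b')}{h(b)}\,b_ib_j\qquad\text{for all }i\ne j .$$
As there are at least three nonzero coordinates, $b'=rb$ with $r^2=h(b')/h(b)$. Since $h(rb)=rh(b)+r-1$, we get $(r-1)(rh(b)-1)=0$.

(3) Take $b=s_1e_1+s_2e_2+s_3e_3$. Then $h(b)=2$, and $b/2$ is not an integer point. ∎

## 4 Preparation of the linearized equation

In this section we prove Proposition 2.4. The block decomposition, and the affine independence of each colour, are due to [PP12]. We include a proof because we need (A1) and (A2).

Define
$$Q(a):=|\pi(a)|^2-\eta(a)E(a)=-\sum_{i<j}a_ia_j|v_i-v_j|^2 .$$
Expanding the definition of $R_k$ gives
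$$Q(a)=\sum_ja_j|v_j-k|^2\qquad\text{for }a\in R_k. \tag{4.1}$$
A direct substitution also shows that, for $a\in R_k$,
$$R_k=a+\sigma(a)R_{k_a},\qquad k_{a+\sigma(a)b}=(k_a)_b . \tag{4.2}$$

Consider the finitely many sets of at most $2m+1$ points in $\{a\in\mathbb Z^m:|a|_1\le4qm\}$. For each of them choose an integer basis of its affine relations, that is, of the solutions of $\sum r_a=0$, $\sum r_aa=0$. We fix $\mathtt L(q,m)$ larger than $(4qm)^2$ and than all the numbers $|\sum r_aa_ia_j|$. For generic $S$ we then have
$$|b|_1\le4qm,\quad Q(b)=0\quad\Longrightarrow\quad b\text{ has at most one nonzero coordinate}. \tag{4.3}$$
In particular,
$$\eta(b)=1,\quad|b|_1\le2q+1,\quad|\pi(b)|^2=E(b)\quad\Longrightarrow\quad b\in\{e_1,\dots,e_m\}. \tag{4.4}$$

*Condition (A1) and finiteness.* Let $\Gamma\ni0$ be a connected subset of $R_k$ with at most $2m+1$ points. By (4.1), every affine relation on $\Gamma$ satisfies $\sum r_aQ(a)=0$. Genericity gives $\sum r_aa_ia_j=0$ for $i\ne j$, which is (A1) by duality. Lemma 3.2(1) then gives $|\Gamma|\le2m$. So $\Gamma_k$ has at most $2m$ points, satisfies (A1), and has diameter less than $4qm$. Hence only finitely many sets $\Gamma_k$ occur.

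*The sites $k_a$ are not in $S$.* Suppose that $\{a,a'\}$ is an edge with $k_a\notin S$ and $k_{a'}=v_j$. The vector $b=\sigma(a)(a-a'+\sigma(a')e_j)$ has $\eta(b)=1$, $\pi(b)=k_a$ and $E(b)=|k_a|^2$. This contradicts (4.4). Since $k_0=k\notin S$, connectedness gives $k_a\notin S$ for all $a\in\Gamma_k$.

*Injectivity and condition (A2).* If $a\ne b$ have the same colour, then $|k_a-k_b|^2=Q(a-b)$, which is nonzero by (4.3).

If $a$ is black and $b$ is red, put $\ell=a-b$. Then $\pi(\ell)=k_a+k_b$ and $E(\ell)=|k_a|^2+|k_b|^2$, so $Q(\ell)=-|k_a-k_b|^2$. If this vanished, (4.3) would give $\ell=2e_j$ and $k_a=v_j$, which is excluded. So $k_a\ne k_b$ and $Q(\ell)<0$. If $\ell$ is supported on $\{i,j\}$, this means $\ell_i\ell_j>0$, and hence $\ell=e_i+e_j$.

By (4.2), the blocks form a partition of $\mathbb Z^d\setminus S$.

*The linearized equation.* By (4.4), no resonant interaction involves exactly one site outside $S$. Hence, if $Y_{v_j}=z_je^{\mathrm i\theta_j}$ and $w$ denotes the normal part of $Y$,
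$$\bar F(Y)_{v_j}=\omega_j^{(1)}(\xi)\,Y_{v_j}+O(\|w\|^2), \tag{4.5}$$
and the normal part of $\bar F$ vanishes at $w=0$. Its linear part in $w$ gives
$$\mathrm iw_k'=\mu w_k+\sum_{0\ne b\in R_k}c(b)\,e^{-\mathrm ib\cdot\theta}\,w_{k_b}^{\sigma(b)} .$$
Apply this at the site $k_a$, take the complex conjugate if $a$ is red, and use (4.2). The result is
$$\mathrm iX_a'=\big(a\cdot\theta'+\sigma(a)\mu\big)X_a+\sigma(a)\sum_{b\in\Gamma_k\setminus\{a\}}c(a-b)X_b . \tag{4.6}$$
For $\theta'=-\omega^{(1)}$ the diagonal coefficient equals $\mu+\nu\cdot a$. This proves Proposition 2.4. ∎

## 5 Factors of the characteristic polynomials

We prove Theorem 2.6 by induction on $m$.

### 5.1 Step 1: one and two variables

For $m=1$ an admissible set has at most one point, and we put $V(t-qa\xi_1^q)=\{a\}$.

For $m=2$ an admissible set has at most two points. The next lemma is the case of a single edge, which is also studied in [Ng].

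**Lemma 5.1.** *If the admissible set $\Gamma\subset\mathbb Z^2$ is an edge, then $\chi_\Gamma$ is irreducible over $\mathbb Q$.*

*Proof.* Suppose first that the colours differ. The discriminant is $(\nu_1+\nu_2)^2-4c(e_1+e_2)^2$. At $\xi=(1,1)$, Vandermonde's identity gives
$$\nu_1=\nu_2=\frac{q^2}{q+1}\binom{2q}q,\qquad c(e_1+e_2)=q\binom{2q}q .$$
So the discriminant is negative there and is not a square.

If the colours agree, translate $\Gamma$ to $\{se_1,se_2\}$ with $1\le s\le q$, and write $c=c(se_1-se_2)$. Suppose that $\chi_\Gamma=(t-g_-)(t-g_+)$ with $g_\pm\in\mathbb Z[\xi]$. The discriminant $s^2(\nu_1-\nu_2)^2+4c^2$ is positive on the segment from $(1,0)$ to $(0,1)$. So we may assume that $g_-<g_+$ on this segment. At both endpoints the roots are $0$ and $sq$. Hence $g_-(1,0)=g_-(0,1)=0$.

Since $q+1$ does not divide $s$, some prime $p$ divides $q+1$ to a higher power than it divides $s$. Let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. By Lemma 3.1,
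$$(g_-/s-\nu_1)(g_-/s-\nu_2)=(c/s)^2\in p\,\mathbb Z_{(p)}[\xi].$$
The ring $\mathbb Z_{(p)}[\xi]$ is integrally closed, so it contains $g_-/s$. Therefore $g_-/s$ is congruent modulo $p$ to $\nu_1$ or to $\nu_2$. Evaluating at $(1,0)$ or at $(0,1)$ gives $q\equiv0$ modulo $p$. This is impossible because $p$ divides $q+1$. ∎

The irreducible elements of $\mathcal F_2$ are thus the polynomials $\chi_\Gamma$ with $\Gamma$ a point or an edge. We put $V(\chi_\Gamma)=\Gamma$.

To see that this is well defined, evaluate $\chi_\Gamma$ at $\xi=e_1$ and at $\xi=e_2$. This gives the projections of $\Gamma$ on the two axes. Two different sets with the same projections are the diagonals of a rectangle. By Lemma 3.2(2) the rectangle is a unit square, and then (3.4) shows that the polynomials differ. Properties (a), (b) and (c) follow at once.

### 5.2 Step 2: the obstruction is a simplex

Let $m\ge3$ and assume Theorem 2.6 for fewer variables. Let $\Gamma\subset\mathbb Z^m$ be admissible and let $P$ be a monic divisor of $\chi_\Gamma$.

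By (3.3), $P|_{\xi_i=0}$ is a product of divisors of the polynomials $\chi_{\Gamma_{i,n}}$. The map $\mathrm{pr}_i$ is injective on $\Gamma$ by Lemma 3.2(2). So there is a unique $W_i\subset\Gamma$ with
$$V(P|_{\xi_i=0})=\mathrm{pr}_iW_i .$$
Replacing $P$ by $\chi_\Gamma/P$ replaces each $W_i$ by its complement. The inductive hypothesis gives three facts.

- (F1) $P=\chi_{W_i}$ at every $\xi$ with $\xi_i=0$ and at most two nonzero components.
- (F2) If the ends of an edge differ in only two coordinates, neither of which is $i$, then both ends or neither lie in $W_i$.
- (F3) Every $ij$-plane contains equally many points of $W_i$ and of $W_j$.

The first two follow from (c) applied to the slices. The third follows by computing $V(P|_{\xi_i=\xi_j=0})$ from (b) in two ways. All three facts are preserved when $\Gamma$ is translated and $t$ is shifted accordingly.

**Proposition 5.2.** *One has $W_1=\dots=W_m$.*

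Let $\epsilon_i$ be the indicator function of $W_i$. Suppose that $\epsilon_i(a)\ne\epsilon_j(a)$. By (F3) and Lemma 3.2(2), the $ij$-plane of $a$ contains exactly one other vertex $a^{ij}$, and
$$\epsilon_i(a^{ij})=\epsilon_j(a),\qquad\epsilon_j(a^{ij})=\epsilon_i(a).$$
We call $\{a,a^{ij}\}$ an *exchange* of index $ij$.

**Lemma 5.3.** *Let $i,j,l$ be distinct and let $\epsilon_i(a)\ne\epsilon_j(a)=\epsilon_l(a)$. Then $\{a^{ij},a^{il}\}$ is an exchange of index $jl$.*

*Proof.* Rename the three indices $1,2,3$, and consider the graph whose edges are the exchanges of index $12$, $13$ or $23$. At a vertex of this graph, one of $\epsilon_1,\epsilon_2,\epsilon_3$ differs from the other two. We call its index the *odd index* of the vertex. The vertex lies in exactly two exchanges, namely those whose index contains the odd index. So the graph is a union of cycles, and consecutive exchanges have different indices. It suffices to show that every cycle is a triangle.

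By Lemma 3.2(3) there are at most three exchanges between vertices of equal colour, and at most three between vertices of different colours. A cycle therefore changes colour either never or twice.

If it never does, it lies in a two dimensional affine space. It is then a triangle by Lemma 3.2(1).

Otherwise we may renumber so that the changes of colour are
$$b=r+e_1+e_2,\qquad b'=r'+e_1+e_3,$$
with $b,b'$ black and $r,r'$ red. The rest of the cycle consists of a black path from $b$ to $b'$ and a red path from $r$ to $r'$, of total length at most three. By symmetry, assume that the red path is not longer than the black one. Its length is then $0$ or $1$.

If the length is $1$, the exchange $\{r,r'\}$ has index $23$. Then $b-b'=r-r'+e_2-e_3$ is a nonzero multiple of $e_2-e_3$. This gives two $23$-pairs of the same type, contrary to Lemma 3.2(3).

So $r=r'$, and its odd index is $1$. By (F2), $\epsilon_3(b)=\epsilon_3(r)$, so the odd index of $b$ is $2$. Hence $b$ lies in an exchange of index $23$. The other vertex in its $23$-plane is $b'$, and the cycle is a triangle. ∎

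**Lemma 5.4.** *Suppose that the sets $W_i$ are not all equal. After a translation, and possibly after replacing $P$ by $\chi_\Gamma/P$, the set $\Gamma$ contains a simplex $\Delta=\{s_1e_1,\dots,s_me_m\}$ with $s_j\neq0$ and*
$$W_j\cap\Delta=\{s_je_j\}\qquad\text{for all }j. \tag{5.1}$$

*Proof.* Take a vertex $a$ for which $I=\{i:\epsilon_i(a)=1\}$ and its complement $J$ are both nonempty. By Lemma 5.3, the $i$-th coordinate of $a^{ij}-a$ does not depend on $j\in J$, and its $j$-th coordinate does not depend on $i\in I$. So
$$a^{ij}=a+\alpha_ie_i+\alpha_je_j,\qquad i\in I,\ j\in J,$$
with nonzero integers $\alpha_1,\dots,\alpha_m$.

Suppose that $i,i'\in I$ and $j,j'\in J$ are four distinct indices. Then $\{a^{ij},a^{ij'}\}$ and $\{a^{i'j},a^{i'j'}\}$ are different $jj'$-pairs with the same difference, contrary to Lemma 3.2(3). So we may assume that $I=\{i\}$.

Translate $a+\alpha_ie_i$ to the origin. Then $a=s_ie_i$ and $a^{ij}=s_je_j$, with $s_i=-\alpha_i$ and $s_j=\alpha_j$. We have $\epsilon_j(s_je_j)=1$ for all $j$. By Lemma 5.3, each pair $\{s_je_j,s_le_l\}$ is an exchange of index $jl$. Hence $\epsilon_l(s_je_j)=0$ for $l\ne j$. ∎

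### 5.3 Step 3: removal of the simplex

We now show that (5.1) is impossible. This will prove Proposition 5.2.

Suppose first that $\Gamma$ is a demicube, and let $p$ be a prime dividing $q+1$. By (3.4), there is $W\subset\Gamma$ with $P\equiv\prod_{a\in W}(t-\nu\cdot a)$ modulo $p$. The set $\mathrm{pr}_i\Gamma$ is a unit square, so the four factors in (3.4) remain distinct modulo $p$ when $\xi_i=0$. Then (F1) gives $W_i=W$ for all $i$, contradicting (5.1).

From now on $\Gamma$ is not a demicube. We call the points of $\Gamma\setminus\Delta$ *extra* vertices.

**Lemma 5.5.** *After renumbering the coordinates, every extra vertex $b$ has $b_1\ne0$, and none of the differences $b-s_je_j$ with $j\ge2$ is short.*

*Proof.* By Lemma 3.3(2), all extra vertices have the same support. If no extra vertex differs from a point of $\Delta$ by a short vector, it is enough to let $1$ be an index in this support.

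Otherwise, since extra vertices have at least three nonzero coordinates, we may assume that there is an extra vertex
$$b=s_1e_1+\alpha e_2+\beta e_3,\qquad\alpha,\beta=\pm1 .$$
Every extra vertex is then $rb$ with $r$ a nonzero integer.

Suppose that $m\ge4$. By (F2) and (5.1), $\epsilon_1(b)=1$ and $\epsilon_4(b)=0$. The vertex $b^{14}$ has the same second and third coordinates as $b$. So it is extra, and it equals $rb$ with $r=1$. This is absurd.

Hence $m=3$. Suppose that $rb-s_2e_2$ is short for some extra vertex $rb$; the case of $s_3e_3$ is the same. Then $|rs_1|=1$, so all $|s_j|=1$. The number $h(b)=\alpha s_2+\beta s_3$ is nonzero, so it equals $\pm2$, and Lemma 3.3(2) gives $r=1$. It follows that $\alpha=s_2$, and then that $\beta=s_3$. By Lemma 3.3(3), $\Gamma$ is a demicube, which we have excluded. ∎

We work near $\xi=e_1$, setting $\xi_1=1$ and $\xi_j=\rho y_j$ for $j\ge2$, with $y_j>0$ fixed and $\rho\to0^+$. By Lemma 5.5,
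$$L:=\{a\in\Gamma:a_1=0\}=\{s_2e_2,\dots,s_me_m\}.$$

**Lemma 5.6.** *The polynomial $P$ has a root of size $O(\rho^2)$.*

*Proof.* Let $j\ge2$. By (F1), at $\xi=e_1$ we have $P=\prod_{a\in W_j}(t-qa_1)$. Since $W_j\cap L=\{s_je_j\}$, the root $t=0$ is simple. It continues to a root $g(\xi_2,\dots,\xi_m)$ that is analytic near $0$.

Fix $l\ge2$ and choose $j\ne1,l$. When only $\xi_1$ and $\xi_l$ are nonzero, $P=\chi_{W_j}$ is a product over the $1l$-planes. The root $g$ belongs to the factor of the plane through $s_je_j$. This factor is either $t$, or
$$t(t-\nu\cdot b)\pm c(b-s_je_j)^2$$
with $b$ an extra vertex. In the second case $b_1\neq0$ and $b-s_je_j$ is not short. By Lemma 3.2(2) we get $|b_l|\ge2$, so $c(b-s_je_j)^2=O(\xi_l^2)$.

In both cases $g=O(\xi_l^2)$ on the $\xi_l$-axis. Hence $\nabla g(0)=0$, and $g(\rho y)=O(\rho^2)$. ∎

**Lemma 5.7.** *The matrix $M_\Gamma$ has no eigenvalue of size $o(\rho)$.*

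*Proof.* Split $M=M_\Gamma$ into blocks according to $L$ and its complement $L^c$. By Lemmas 3.1 and 3.2(2),
$$M_{LL}=O(\rho),\qquad M_{LL^c},\ M_{L^cL}=O(\rho^{1/2}),\qquad M_{L^cL^c}=\operatorname{diag}(qa_1)+O(\rho^{1/2}).$$
The last diagonal matrix is invertible. By the Schur complement formula, an eigenvalue of size $o(\rho)$ would force the matrix
$$\widetilde M:=\lim_{\rho\to0}\rho^{-1}\big(M_{LL}-M_{LL^c}M_{L^cL^c}^{-1}M_{L^cL}\big)$$
to be singular. We compute $\widetilde M$.

Put $\gamma=q^2(q+1)/2$ and $\kappa=2(q+1)/q$. For distinct $j,l\ge2$, formulas (3.1) and (3.2) give, to leading order,
$$\nu_j\sim\rho\gamma y_j,\qquad c(\pm e_j\pm e_l)\sim2\rho\gamma\sqrt{y_jy_l},\qquad c(\pm e_1\pm e_j)\sim\sqrt{\rho\,q\gamma\kappa\,y_j}.$$
By Lemma 3.2(2), the entries of $M_{LL^c}$ of order exactly $\rho^{1/2}$ come from short differences. By Lemma 5.5, the only vertex of $L^c$ that can contribute is $s_1e_1$.

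Let $\vartheta$ be as in Lemma 3.3(1). If $|\vartheta|\ge2$, no difference in $\Delta$ is short. Then $\widetilde M=\gamma\operatorname{diag}(s_jy_j)$, which is invertible.

If $\vartheta=\pm1$, write $\sigma_j=\sigma(s_je_j)$. Then
$$\widetilde M_{jl}=\gamma\,\sigma_j\sqrt{y_jy_l}\,\big[(\vartheta-2)\delta_{jl}+2-\vartheta\kappa\big],\qquad j,l\ge2 .$$
The matrix in brackets has determinant
$$(\vartheta-2)^{m-2}\big(\vartheta-2+(m-1)(2-\vartheta\kappa)\big).$$
For $\vartheta=1$ the last factor is $-1-2(m-1)/q<0$. For $\vartheta=-1$ it is $-3+(m-1)(2+\kappa)>0$. So $\widetilde M$ is invertible in all cases. ∎

Lemmas 5.6 and 5.7 contradict each other, and Proposition 5.2 is proved.

### 5.4 Step 4: the label depends only on the factor

Write $W$ for the common value of the sets $W_i$. Suppose that $P$ also divides $\chi_{\Gamma'}$, and let $W'\subset\Gamma'$ be the corresponding set. We claim that $W=W'$.

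We have $\mathrm{pr}_iW=\mathrm{pr}_iW'$ for all $i$. Put $D=W\setminus W'$ and $D'=W'\setminus W$. Each line parallel to a coordinate axis meets either both of $D,D'$, in one point each, or neither.

Suppose that $a\in D$. For each $i$ there is $\alpha_i\ne0$ with $a+\alpha_ie_i\in D'$. Fix $i\ne j$. The line through $a+\alpha_ie_i$ parallel to $e_j$ meets $D$, and so does the line through $a+\alpha_je_j$ parallel to $e_i$. The $ij$-plane of $a$ contains at most one point of $D$ other than $a$. Hence
$$a+\alpha_ie_i+\alpha_je_j\in D .$$
Lemma 3.2(2), applied to both diagonals of this rectangle, gives $|\alpha_i|=|\alpha_j|=1$.

If $m\ge4$, the pairs $\{a+\alpha_1e_1+\alpha_le_l,\ a+\alpha_2e_2+\alpha_le_l\}$ for $l=3$ and $l=4$ contradict Lemma 3.2(3).

If $m=3$, then $D$ contains a demicube, and by symmetry so does $D'$. By Lemma 3.3(3), $D=\Gamma$ and $D'=\Gamma'$. These are the two demicubes of one unit cube. Comparing degrees gives $\chi_\Gamma=P=\chi_{\Gamma'}$, which contradicts (3.4).

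So $W=W'$, and we define $V(P):=W$. On the divisors of a fixed $\chi_\Gamma$ this map is additive, by induction and the injectivity of $\mathrm{pr}_i$. By unique factorization it extends additively to $\mathcal F_m$. Properties (a) and (b) hold by construction. Property (c) follows from (F1) and (F2), by choosing $i$ different from the two indices involved.

Finally, a nonconstant factor has a nonempty label. A repeated factor of $\chi_\Gamma$ would give a repeated vertex, and a common factor of two polynomials would give a common vertex. This completes the proof of Theorem 2.6. ∎

## 6 Non-degeneracy of the normal frequencies

In this section we prove Theorem 2.5, and with it Theorem 1.1.

The discriminants are nonzero because the polynomials $\chi_{\Gamma_k}$ are squarefree. Coprime polynomials have a nonzero resultant, so they cannot have a common root on an open set of $\xi$.

Each combination in Theorem 2.5 is an integer plus a function homogeneous of degree $q$. If it vanishes identically, both parts vanish. We also use $\omega^{(1)}\cdot\ell=\mu\eta(\ell)-\nu\cdot\ell$. Write $\Omega=|k|^2+\mu+\lambda$ and $\Omega'=|k'|^2+\mu+\lambda'$.

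*First order conditions.* If the combination in (1) vanishes, then $\lambda\equiv\nu\cdot\ell$. So $\chi_{\Gamma_k}$ and $\chi_{\{\ell\}}$ have a common root. But $\ell\notin\Gamma_k$ because $\eta(\ell)=-1$. This contradicts Theorem 2.6.

*Second order conditions.* If the combination in (2) vanishes, then
$$|k|^2+E(\ell)=\varsigma|k'|^2,\qquad\lambda\equiv\nu\cdot\ell+\varsigma\lambda' .$$
The first identity, together with conservation of mass and momentum, says that $\ell\in R_k$, $\sigma(\ell)=\varsigma$ and $k_\ell=k'$.

By (4.2), the connected component of $\ell$ in $R_k$ is $\Gamma'=\ell+\varsigma\Gamma_{k'}$. It is admissible, and its matrix is $\nu\cdot\ell+\varsigma M_{\Gamma_{k'}}$. The second identity therefore says that $\chi_{\Gamma_k}$ and $\chi_{\Gamma'}$ have a common root. By Theorem 2.6 the two components intersect, so they coincide.

Then $k'$ lies in the block of $k$. Both are base points, so $k'=k$. Since $a\mapsto k_a$ is injective on $\Gamma_k$, we get $\ell=0$. Hence $\varsigma=1$ and $\lambda=\lambda'$.

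*The cone $\mathcal O$.* We claim that for every finite family of admissible subsets of $\mathbb Z^m$ there is a nonempty open subset of $(0,\infty)^m$ on which all their polynomials have real and simple roots. For $m=1$ this is trivial.

For $m\ge2$, apply the inductive hypothesis to all the slices $\Gamma_{m,n}$ of the sets in the family. This gives an open set of $(\xi_1,\dots,\xi_{m-1})$ on which every $\chi_\Gamma|_{\xi_m=0}$ has real roots. The label of this polynomial is $\mathrm{pr}_m\Gamma$, which has no repeated points, so the polynomial is squarefree. Choose a point of the open set at which none of the finitely many discriminants vanishes. Simple real roots of a real polynomial remain simple and real under small perturbations. So the claim holds near this point for small $\xi_m>0$.

We apply the claim to the finite family $\{\Gamma_k\}$. Homogeneity then gives the cone $\mathcal O$. ∎

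## 7 Proof of Theorem 1.2

All norms are $H^s$ norms. Constants may depend on $q,d,S,\xi,s$. Since $H^s$ is an algebra, the field $F$ in (2.1) is a bounded polynomial map, continuous in $t$. Put
$$G(t,U):=\int_0^t\big(F(t',U)-\bar F(U)\big)\,dt',\qquad Y:=U+\mathrm i\varepsilon^{2q}G(t,U),\qquad\tau:=\varepsilon^{2q}t .$$
The map $G$ is periodic in $t$. As long as $U$ stays bounded, we have $Y-U=O(\varepsilon^{2q})$ and
$$\mathrm i\,\partial_\tau Y=\bar F(Y)+O(\varepsilon^{2q}).$$

Near $\mathcal T_\xi$ write $Y_{v_j}=\sqrt{I_j}\,e^{\mathrm i\theta_j}$, and let $w$ be the normal part of $Y$. The quantity
$$N:=|I-\xi|+\|w\|$$
is comparable with the distance from $Y$ to $\mathcal T_\xi$. By (4.5),
$$I'=O(N^2+\varepsilon^{2q}),\qquad\theta'=-\omega^{(1)}(\xi)+O(N+\varepsilon^{2q}).$$

Define $X$ as in Proposition 2.4, using these angles. The vectors $a\in\Gamma_k$ are bounded uniformly in $k$. So $\|w\|$ is comparable with the $\ell^2$ norm of $X$, where the block with base point $k$ has weight $\langle k\rangle^s$. From (4.6),
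$$\mathrm iX'=(\mu+M)X+O(N^2+\varepsilon^{2q}),$$
where $M$ is the direct sum of the matrices $M_{\Gamma_k}(\xi)$.

Only finitely many different matrices occur in $M$. Since $\xi\in\mathcal O$, each of them is diagonalizable with real eigenvalues. Hence $e^{-\mathrm i\tau(\mu+M)}$ is bounded uniformly in $\tau$. Using $\varepsilon^{2q}\le\delta^2$, Duhamel's formula gives, while $N$ is small,
$$N(\tau)\le C\delta+C|\tau|\Big(\sup_{|\tau'|\le|\tau|}N(\tau')^2+\delta^2\Big).$$
A continuity argument yields $N(\tau)\le2C\delta$ for $|\tau|\le c_*/\delta$, provided $c_*$ and $\delta_0$ are small. In particular the solution stays bounded in $H^s$, so it exists on this interval.

Finally, $e^{\mathrm it\Delta}$ is an isometry of $H^s$ that preserves $\mathcal T_\xi$. Returning to $u=\varepsilon e^{\mathrm it\Delta}U$ gives the theorem. ∎

## A Proof of Lemma 2.3

Let the integers $n_{ij}$ be not all zero. Then $\sum_{i<j}n_{ij}|v_i-v_j|^2$ is a nonzero quadratic polynomial in the $dm$ coordinates of $S$, because the coefficient of $v_i\cdot v_j$ is $-2n_{ij}$. It vanishes at $O(R^{dm-1})$ integer points of $[-R,R]^{dm}$. Only finitely many such polynomials have $|n_{ij}|\le\mathtt L$, and the lemma follows. ∎
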